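# The number of generalized weight systems, and the share that comes from Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazarian, Krasilnikov, Lando and Shapiro extended Vassiliev's four-term relations to permutations and proved that the $\mathfrak{gl}$ and $\mathfrak{so}$ weight systems satisfy them. We extend this theorem to all unimodular Lie algebras with arbitrary cyclically symmetric invariant tensors, and we measure how far its converse fails. The space of all solutions on $S_m$ has dimension $(K+o(1))(m-1)!/m$, where $3/2<K<1.591$. The solutions coming from metrized Lie algebras span a subspace of dimension $(1+o(1))(m-1)!/m$.

## 1. Introduction

The ground field is $\mathbb C$. Draw a permutation $\alpha\in S_m$ as $m$ *legs* on an oriented line, grouped into the cycles of $\alpha$. Choose a leg $x$ and a cycle, which may contain $x$. Take $x$ off the line, keeping its place in its own cycle. Put it back immediately before (sign $+$) or immediately after (sign $-$) each leg $b\ne x$ of the chosen cycle. The *generalized Vassiliev relations* of [KKLS] say that all these signed sums vanish.

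Let $\mathcal H_m=\bigoplus_{\lambda\vdash m}\mathcal H_\lambda$ be the quotient of $\mathbb C[S_m]$ by these relations, decomposed by cycle type. Elements of $\mathcal H_m^*$ are *generalized weight systems*. Put
$$a_m=(m-1)!/m .$$

### Previous results

The main theorem of [KKLS] states that the $\mathfrak{gl}$ and $\mathfrak{so}$ weight systems on permutations, constructed in [Y, KY], satisfy the relations. Kazarian and Yang [KY] list a third polynomial solution, attached to $\mathfrak q(N)$. Zaitsev [Z] computed the average of the $\mathfrak{gl}$ solution.

As for the space of all solutions, [KKLS] computes $\dim\mathcal H_m$ for $m\le9$. It also gives a formula for the one-cycle part, which satisfies $\dim\mathcal H_{(m)}\sim a_m$. The relations imply invariance under rotation, so
$$a_m\le\dim\mathcal H_m\le(1+o(1))\,m\,a_m .$$
I know of no earlier improvement of either order of magnitude. For ordinary chord diagrams, Vogel [V] showed that some weight systems do not come from semisimple Lie superalgebras. That result does not give a positive proportion of such weight systems.

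### New results

Let $\mathfrak g$ be a finite-dimensional Lie algebra. For each $k\ge1$, let $\tau_k\in\mathfrak g^{\otimes k}$ be a $\mathfrak g$-invariant, cyclically symmetric tensor. Place a copy of $\tau_k$ on every $k$-cycle of $\alpha$ and multiply the tensor factors in their order on the line. This gives a central element $w_{\mathfrak g,\tau}(\alpha)\in U\mathfrak g$.

Recall that $\mathfrak g$ is *unimodular* if $\operatorname{tr}\operatorname{ad}x=0$ for all $x$. It is *metrized* if it has a nondegenerate invariant symmetric bilinear form. Metrized Lie algebras are unimodular.

**Theorem A.** If $\mathfrak g$ is unimodular, then $w_{\mathfrak g,\tau}$ satisfies the generalized Vassiliev relations for every $\tau$.

The weight systems of [KKLS] arise from $\tau_k=\sum E_{i_1i_2}\otimes\dots\otimes E_{i_ki_1}$ for $\mathfrak{gl}(N)$ and from its analogue for $\mathfrak{so}(N)$. Theorem A is the easy step. The main results are the next two theorems.

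**Theorem B.** There is a constant $K$ such that
$$\dim\mathcal H_m\sim K\,\frac{(m-1)!}{m},\qquad \frac32<K\le\sum_{c\ge1}\frac1{c!\,(c-1)!}=1.5906\ldots$$
More precisely, the part of $\mathcal H_m$ with exactly $c$ cycles has dimension $(K_c+o(1))a_m$, where $K_c$ is the integral (8) below, and $K=\sum_cK_c$. We have
$$K_1=1,\qquad K_2=\tfrac12,\qquad K_3>0,\qquad K_c\le\frac1{c!\,(c-1)!}.$$

Let $\mathcal L_m\subset\mathcal H_m^*$ be the span of all functions $f\circ w_{\mathfrak g,\tau}$, with $\mathfrak g$ metrized, $\tau$ arbitrary and $f\in(U\mathfrak g)^*$. Define $\mathcal L_m^{\rm uni}$ in the same way with $\mathfrak g$ unimodular.

**Theorem C.** We have $\dim\mathcal L_m\sim(m-1)!/m$. Hence
$$\frac{\dim\mathcal L_m}{\dim\mathcal H_m}\longrightarrow\frac1K,\qquad 0.628<\frac1K<\frac23 .$$
Moreover $\dim\mathcal L_m^{\rm uni}\le(\frac32+o(1))a_m$. So even all unimodular Lie algebras together miss a positive proportion of the dimension.

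We interpret the relations as the action of a Lie algebra of derivations on cyclic words. The key step, Theorem 2, computes the asymptotic density of the coinvariants of such an action. The only non-classical input is a theorem of Darné, Enomoto and Satoh [DES], which is used only to prove $K_3>0$.

The use of invariant tensors follows [BN, HV]. Tangential derivations and their divergence are taken from [AT]. Lemma 3 adapts the principle, known for finite groups, that high tensor powers of a faithful module are almost free; compare [BK, BLT].

## 2. The relations as derivations

Fix $c\ge1$ and an alphabet with countably many letters of each *colour* $1,\dots,c$. Let $T$ be the free associative algebra on this alphabet and $L\subset T$ the free Lie algebra. Let $C=T/[T,T]$ be the space of cyclic words.

These spaces are graded by multidegree, and colour-preserving permutations of the letters act on them compatibly with the grading. We call such a space $P$ *symmetric*. For a finite set $S$ of letters, $P[S]$ denotes the component of degree one in each letter of $S$ and degree zero in all other letters. It is finite-dimensional in all our examples.

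The dimension of $P[S]$ depends only on the *type* $\kappa\in\mathbb N^c$ of $S$, which counts the letters of each colour. We write it as $\dim P[\kappa]$, and put $k=|\kappa|=\sum\kappa_j$. For $z\in\mathbb R_{\ge0}^c$ define
$$P(z)=\sum_\kappa\dim P[\kappa]\,\frac{z^\kappa}{\kappa!}\in[0,\infty].$$
This series is additive in short exact sequences and multiplicative in tensor products. We have $\dim L[\kappa]=\dim C[\kappa]=(k-1)!$ for $k\ge1$. For $|z|=\sum z_j<1$,
$$T(z)=\frac1{1-|z|},\qquad L(z)=-\log(1-|z|).$$

A tuple $\ell=(\ell_1,\dots,\ell_c)\in L^c$ defines a derivation $D_\ell$ of $T$ by
$$D_\ell(b)=[\ell_j,b]\quad\text{for each letter $b$ of colour $j$.}$$
The derivation determines the tuple. Evaluating on letters gives
$$[D_\ell,D_{\ell'}]=D_{\ell''},\qquad \ell''_j=D_\ell\ell'_j-D_{\ell'}\ell_j-[\ell_j,\ell'_j].\tag{1}$$
We write $D_{u,j}$ when the tuple has $u$ in position $j$ and zeros elsewhere.

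The diagonal tuples give the inner derivations, which form an ideal. Let $\mathfrak t$ be the quotient Lie algebra. It acts on $C$, and $\dim\mathfrak t[\kappa]=(c-1)(k-1)!$.

Let $\mathfrak a\subset\mathfrak t$ be a symmetric Lie subalgebra. The Poincaré–Birkhoff–Witt theorem gives
$$U\mathfrak a(z)=e^{\mathfrak a(z)},\qquad \dim U\mathfrak a[\kappa]\le k!\,(k+1)^c.\tag{2}$$
The inequality holds because $U\mathfrak a(z)$ is coefficientwise at most $(1-|z|)^{-(c-1)}$. For an $\mathfrak a$-module $M$, write $M_{\mathfrak a}=M/\mathfrak aM$.

**Definition.** Let $\mathfrak v_c\subset\mathfrak t$ be the Lie subalgebra generated by all $D_{x,j}$, where $x$ is a letter and $j$ is a colour.

Let $\lambda=(\lambda_1,\dots,\lambda_c)$ be a partition of $m$, and let $B=B_1\sqcup\dots\sqcup B_c$ be a set of letters of type $\lambda$. Choose a permutation $\gamma$ of $B$ whose cycles are the $B_j$, and let $Z$ be its centralizer. It contains the group $Z_0=\prod_j\mathbb Z/\lambda_j$ of rotations of the cycles. If the $\lambda_j$ are distinct, then $Z=Z_0$.

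**Lemma 1.** Put $W_\lambda=C_{\mathfrak v_c}[B]$. Then $\mathcal H_\lambda$ is the space of coinvariants $(W_\lambda)_Z$.

*Proof.* An ordering $b_1\cdots b_m$ of $B$ defines a permutation $\alpha$ by $b_{\alpha(i)}=\gamma(b_i)$. This identifies the $Z$-orbits of orderings with the permutations of cycle type $\lambda$.

The generalized Vassiliev relations are exactly the images of the elements $D_{x,j}w$, where $x\in B$ and $w$ is an ordering of $B\setminus\{x\}$. The span of these elements is $Z$-stable. It contains $\sum_jD_{x,j}w=xw-wx$, and hence all of $[T,T][B]$. So the quotient of $T[B]$ by this span is $W_\lambda$. ∎

## 3. The density theorem

**Theorem 2.** Let $\mathfrak a\subset\mathfrak t$ be a symmetric Lie subalgebra. Let $B$ have type $\lambda$, where $m=|B|\to\infty$ and $\lambda/m\to p$ with all $p_j>0$. Then
$$\limsup\frac{\dim C_{\mathfrak a}[B]}{(m-1)!}\le e^{-\mathfrak a(p)},$$
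where $e^{-\infty}=0$. If $\mathfrak a$ is generated in degree one, then the ratio converges to $e^{-\mathfrak a(p)}$.

For $c=1$ we have $\mathfrak t=0$ and there is nothing to prove. Assume $c\ge2$ and write $U=U\mathfrak a$.

All modules in this section are symmetric and nonnegatively graded. Since $\mathfrak a$ is positively graded, a graded complement $G$ of $\mathfrak aM$ generates $M$. In $(M\otimes R)_{\mathfrak a}$ we have $Du\otimes r=-u\otimes Dr$ for $D\in\mathfrak a$, so $G\otimes R$ spans this space. Thus
$$\dim(M\otimes R)_{\mathfrak a}[S]\le\dim(M_{\mathfrak a}\otimes R)[S].\tag{3}$$

For colours $i,j$, let $T_{ij}$ be the space $T$ with the action
$$D_\ell\cdot w=D_\ell w-\ell_iw+w\ell_j .$$
By (1) this is a Lie algebra action. Diagonal tuples act by zero, so $T_{ij}$ is a $\mathfrak t$-module. It describes the segment of a cyclic word between a letter of colour $i$ and a letter of colour $j$.

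**Lemma 3.** Let $|z|<1$ and $\varepsilon>0$. There is a finite tensor product $M$ of modules $T_{1j}$ such that
$$M_{\mathfrak a}(z)\le\bigl(U(z)^{-1}+\varepsilon\bigr)M(z).$$

*Proof.* Let $N_0=T_{12}\otimes\dots\otimes T_{1c}$ and $v_0=1\otimes\dots\otimes1$. Then
$$D_\ell\cdot v_0=\sum_{j=2}^c1\otimes\dots\otimes(\ell_j-\ell_1)\otimes\dots\otimes1 .$$
This vanishes only if $\ell$ is diagonal. So $D\mapsto Dv_0$ embeds $\mathfrak a$ in the positive-degree part $N_0^+$ of $N_0$.

Fix $r\ge1$, and put $N=N_0^{\otimes r}$, $v=v_0^{\otimes r}$ and $F=Uv$. We claim that $U\to F$ is injective in degrees at most $r$.

Let $u\ne0$ have degree at most $r$. Its order $n$ in the PBW filtration is then at most $r$. Project $uv$ to the summand $(N_0^+)^{\otimes n}\otimes v_0^{\otimes(r-n)}$. Products of fewer than $n$ elements of $\mathfrak a$ contribute zero. A product $D_1\cdots D_n$ contributes
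$$\sum_{\pi\in S_n}D_{\pi(1)}v_0\otimes\dots\otimes D_{\pi(n)}v_0\otimes v_0^{\otimes(r-n)} .$$
So the projection of $uv$ is the image of the PBW symbol of $u$ under an injective map $S^n\mathfrak a\to(N_0^+)^{\otimes n}$. This proves the claim. We may therefore choose $r$ with $F(z)^{-1}<U(z)^{-1}+\varepsilon$.

Put $Q=N/F$. Coinvariants are right exact, and $F_{\mathfrak a}=\mathbb Cv$. Applying (3) to $F\otimes R$ and to $R\otimes Q$ gives
$$(N\otimes R)_{\mathfrak a}(z)\le R(z)+Q(z)\,R_{\mathfrak a}(z).$$
Hence the numbers $\rho_q=(N^{\otimes q})_{\mathfrak a}(z)/N(z)^q$ satisfy
$$\rho_{q+1}\le\frac1{N(z)}+\frac{Q(z)}{N(z)}\,\rho_q .$$
Since $Q(z)<N(z)<\infty$, we get $\limsup\rho_q\le(N(z)-Q(z))^{-1}=F(z)^{-1}$. Take $M=N^{\otimes q}$ with $q$ large. ∎

We now set aside some letters as markers, and use only the derivations whose tuples do not involve them. For disjoint finite sets of letters $X,Y$, put
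$$E(X,Y)=C[X\cup Y]\Big/\sum_{\varnothing\ne S\subset X}\mathfrak a[S]\cdot C[(X\setminus S)\cup Y].$$

**Lemma 4.** Fix $0<\delta<1$ and put $z=(1-\delta)p$. Suppose that $m=|X|+|Y|\to\infty$, and that the types of $X$ and $Y$, divided by $m$, tend to $z$ and $\delta p$ respectively. Then
$$\frac{\dim E(X,Y)}{(m-1)!}\longrightarrow\frac1{U(z)} .$$

*Proof.* Put $n=|X|$ and $s=|Y|$, and let $\xi$ be the type of $X$. For a cyclic order $\omega=(y_1,\dots,y_s)$ on $Y$, with colours $j_1,\dots,j_s$, let
$$M^\omega=T_{j_1j_2}\otimes T_{j_2j_3}\otimes\dots\otimes T_{j_sj_1}.$$
Send $w_1\otimes\dots\otimes w_s$ to the cyclic word $y_1w_1\cdots y_sw_s$. This intertwines the actions, and it identifies $\bigoplus_\omega M^\omega[X']$ with $C[X'\cup Y]$ for every $X'\subset X$. Therefore
$$E(X',Y)=\bigoplus_\omega(M^\omega)_{\mathfrak a}[X'].\tag{4}$$
There are $(s-1)!$ cyclic orders, and $\dim M^\omega[X]=(m-1)!/(s-1)!$ for each of them.

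*Upper bound.* Take $M$ from Lemma 3, and let $h$ be its number of factors. Thus $M(z)=\delta^{-h}$.

In a uniformly random ordering of $Y$, the colours in any fixed number of positions are asymptotically independent with law $p$. All $p_j$ are positive. So for all but a fraction $o(1)$ of the cyclic orders we have $M^\omega\cong M\otimes R$, where $R$ is a product of $s-h$ modules $T_{ij}$. For these $\omega$, (3) gives
$$\frac{\dim(M^\omega)_{\mathfrak a}[X]}{\dim M^\omega[X]}\le\sum_{\kappa\le\xi}\pi_m(\kappa)\dim M_{\mathfrak a}[\kappa],\tag{5}$$
where
$$\pi_m(\kappa)=\prod_j\binom{\xi_j}{\kappa_j}\cdot\frac{(m-h-k-1)!}{(s-h-1)!}\cdot\frac{(s-1)!}{(m-1)!}\longrightarrow\delta^h\,\frac{z^\kappa}{\kappa!}.$$

The numbers $\pi_m(\kappa)\dim M[\kappa]$ sum to $1$ for every $m$. Their limits sum to $\delta^hM(z)=1$. Hence the tails of these sums are uniformly small. Since $\dim M_{\mathfrak a}[\kappa]\le\dim M[\kappa]$, the right side of (5) tends to $M_{\mathfrak a}(z)/M(z)\le U(z)^{-1}+\varepsilon$. As $\varepsilon$ is arbitrary,
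$$\limsup\frac{\dim E(X,Y)}{(m-1)!}\le\frac1{U(z)}.\tag{6}$$

*Lower bound.* Each $M^\omega$ is generated by a graded complement of $\mathfrak aM^\omega$. So (4) gives
$$(m-1)!\le\sum_{S\subset X}\dim U[S]\cdot\dim E(X\setminus S,Y).$$
Divide by $(m-1)!$ and group the sets $S$ by type. The result is $1\le\sum_{\kappa\le\xi}\beta_m(\kappa)e_m(\kappa)$, where
$$e_m(\kappa)=\frac{\dim E(X\setminus S,Y)}{(m-k-1)!}\le1,\qquad
\beta_m(\kappa)=\dim U[\kappa]\prod_j\binom{\xi_j}{\kappa_j}\frac{(m-k-1)!}{(m-1)!}.$$

For fixed $\kappa$ we have $\beta_m(\kappa)\to\dim U[\kappa]\,z^\kappa/\kappa!$. Applying (6) to the pair $(X\setminus S,Y)$ gives $\limsup e_m(\kappa)\le U(z)^{-1}$. By (2),
$$\sum_{|\kappa|=k}\beta_m(\kappa)\le(k+1)^c\Bigl(\frac n{m-1}\Bigr)^k,\qquad \frac n{m-1}\to1-\delta ,$$
so the tails are again uniformly small. The terms with $\kappa\ne0$ therefore contribute at most $(U(z)-1)/U(z)+o(1)$. Since $\beta_m(0)=1$, we obtain $\liminf e_m(0)\ge U(z)^{-1}$. ∎

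*Proof of Theorem 2.* Choose $Y\subset B$ with $\lfloor\delta\lambda_j\rfloor$ letters of colour $j$, and put $X=B\setminus Y$. The space $C_{\mathfrak a}[B]$ is a quotient of $E(X,Y)$. By Lemma 4 and (2), the upper limit in the theorem is at most $e^{-\mathfrak a((1-\delta)p)}$.

If $\mathfrak a$ is generated in degree one, the kernel of this quotient map is spanned by the images of $\mathfrak a[\{y\}]\cdot C[B\setminus\{y\}]$ for $y\in Y$. Its dimension is at most $(c-1)|Y|(m-2)!$. So the lower limit is at least $e^{-\mathfrak a((1-\delta)p)}-(c-1)\delta$.

Let $\delta\to0$ and use monotone convergence. ∎

## 4. Summing over cycle types

From now on, order the parts so that $\lambda_1\le\dots\le\lambda_c$. Let
$$\Delta_c=\{p:\ 0<p_1<\dots<p_c,\ |p|=1\},\qquad dp=dp_1\cdots dp_{c-1}.$$
The volume of $\Delta_c$ is $1/(c!\,(c-1)!)$. In particular, $\Delta_1$ is a point of mass one.

**Lemma 5.** Let $G=\prod_j\operatorname{Sym}(B_j)$, and let $P$ be a quotient of the $G$-module $T[B]$. If $g\in Z_0$ acts nontrivially on $B_j$ and $\lambda_j\ge55$, then
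$$|\operatorname{tr}(g\mid P)|\le m!\,e^{-\lambda_j/2}.$$

*Proof.* The module $T[B]$ is free. So an irreducible character $\chi$ occurs in $P$ at most $m!\,\chi(1)/|G|$ times. By Cauchy–Schwarz and column orthogonality,
$$|\operatorname{tr}(g\mid P)|\le\frac{m!}{|G|}\sum_\chi\chi(1)|\chi(g)|\le m!\,|g^G|^{-1/2},$$
where $g^G$ is the conjugacy class of $g$.

Put $n=\lambda_j$. On $B_j$, the element $g$ has $n/d$ cycles of some length $d\ge2$. Its centralizer in $\operatorname{Sym}(B_j)$ has order $d^{n/d}(n/d)!\le n^{n/2}$. Hence $|g^G|\ge(\sqrt n/e)^n\ge e^n$. ∎

The dimension of $P_{Z_0}$ is the average of the traces over $Z_0$. So if $\lambda/m\to p\in\Delta_c$, then
$$\frac{\lambda_1\cdots\lambda_c\,\dim P_{Z_0}}{(m-1)!}=\frac{\dim P}{(m-1)!}+o(1).\tag{7}$$

We also need a bound that remains valid when there are short cycles or many cycles.

**Lemma 6.** If $\lambda_c\ge55$, then
$$\dim\mathcal H_\lambda\le c\binom{m-1}{c-1}^{-1}a_m+m!\,e^{-m/(2c)} .$$

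*Proof.* Fix $y\in B_c$. The space $W_\lambda$ is spanned by the words $yw$, where $w$ is an ordering of $B\setminus\{y\}$. Call a word *normal* if, for each colour $j<c$ occurring in it, the first letter of colour $j$ is not immediately preceded by a letter of larger colour.

Suppose that $w$ is not normal. Write $w=w_1xbw_2$, where $b$ is the first letter of colour $j$ and $x$ has larger colour. The relation $D_{x,j}(yw_1bw_2)=0$ expresses $yw$ through words beginning with $yw_1b$. Their colour sequences are lexicographically smaller. So the words $yw$ with $w$ normal span $W_\lambda$.

To count normal words, insert the $m-1$ letters one at a time, in a fixed order with nondecreasing colours. Deleting a letter of the largest colour present preserves normality. If the $i$-th letter has colour $j$, it can go into any of the $i$ gaps except the $j-1$ gaps immediately before the first letters of colours $1,\dots,j-1$. Multiplying these numbers of choices gives
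$$(m-c)!\prod_{j<c}(\lambda_1+\dots+\lambda_j-j+1)\le(m-c)!\,(c-1)!\prod_{j<c}\lambda_j .$$

The group $Z'=\prod_{j<c}\mathbb Z/\lambda_j$ fixes $y$ and acts freely on normal words. Hence $\dim(W_\lambda)_{Z'}\le(m-c)!\,(c-1)!$. Now average the traces over $Z_0$, and apply Lemma 5 to the elements outside $Z'$. This gives
$$\dim\mathcal H_\lambda\le\dim(W_\lambda)_{Z_0}\le\frac{(m-c)!\,(c-1)!}{\lambda_c}+m!\,e^{-\lambda_c/2}.$$
Finally, $\lambda_c\ge m/c$. ∎

**Proposition 7.** Let $d_\lambda$ be numbers with $0\le d_\lambda\le\dim\mathcal H_\lambda$. Let $d_{m,c}$ be their sum over the partitions of $m$ with $c$ parts.

(a) Fix $c$. Suppose that $\lambda_1\cdots\lambda_c\,d_\lambda/(m-1)!\to\phi(p)$ whenever $\lambda/m\to p\in\Delta_c$. Then
$$\frac{d_{m,c}}{a_m}\longrightarrow\int_{\Delta_c}\frac{\phi(p)}{p_1\cdots p_c}\,dp .$$

(b) For every $c_0$,
$$\limsup_{m\to\infty}\ \sum_{c>c_0}\frac{d_{m,c}}{a_m}\le\sum_{c>c_0}\frac2{(c-1)!}.$$

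*Proof.* (a) For $(p_1,\dots,p_{c-1})\in(0,1]^{c-1}$, put $\lambda_j=\lceil mp_j\rceil$ for $j<c$ and $\lambda_c=m-\sum_{j<c}\lambda_j$. Let $g_m(p)=m^{c-1}d_\lambda/a_m$ if this sequence is nondecreasing, and $g_m(p)=0$ otherwise. Then $\int g_m=d_{m,c}/a_m$.

By Lemma 6, the functions $g_m$ are uniformly bounded. Almost everywhere, they converge to $\phi(p)/(p_1\cdots p_c)$ on $\Delta_c$ and to zero outside it. Apply dominated convergence.

(b) The sum of $2^{\#\text{cycles}}$ over $S_m$ is $(m+1)!$. So at most $(m+1)!/m^4=o(a_m)$ permutations have more than $4\log_2m$ cycles, and we may discard them.

Let $c\le4\log_2m$. Adding $0,1,\dots,c-1$ to the parts of a partition makes them distinct. Hence the number of partitions of $m$ with $c$ parts is at most
$$\frac1{c!}\binom{m+\binom c2-1}{c-1}\le\frac2{c!}\binom{m-1}{c-1}$$
for large $m$, uniformly in this range of $c$. The first terms in Lemma 6 thus contribute at most $2a_m/(c-1)!$ for each $c$. There are $e^{O(\log^2m)}$ partitions in the range, so the second terms contribute $o(a_m)$ in total. ∎

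## 5. Proof of Theorem B

Let $\lambda/m\to p\in\Delta_c$. The parts of $\lambda$ are eventually distinct, so $Z=Z_0$. By Lemma 1, Theorem 2 and (7),
$$\frac{\lambda_1\cdots\lambda_c\,\dim\mathcal H_\lambda}{(m-1)!}\longrightarrow e^{-\mathfrak v_c(p)} .$$
Proposition 7 now gives the asserted asymptotics, with
$$K=\sum_{c\ge1}K_c,\qquad K_c=\int_{\Delta_c}\frac{e^{-\mathfrak v_c(p)}}{p_1\cdots p_c}\,dp .\tag{8}$$
Clearly $K_1=1$. It remains to estimate $K_c$ for $c\ge2$.

### The upper bound

If $u,u'\in L$ contain no letter of colour $j$, then (1) gives $[D_{u,j},D_{u',j}]=-D_{[u,u'],j}$. Hence $D_{u,j}\in\mathfrak v_c$ for every such $u$.

For nonempty $S$, the space $\mathfrak v_c[S]$ therefore contains one copy of $L[S]$ for each colour absent from $S$. These copies are independent, because a diagonal tuple with a zero entry is zero. Thus
$$\mathfrak v_c(p)\ge-\sum_j\log\Bigl(1-\sum_{i\ne j}p_i\Bigr)=-\sum_j\log p_j .$$
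So the integrand in (8) is at most $1$, and $K_c\le1/(c!\,(c-1)!)$.

### Two cycles

For a letter $y$ of colour $j$, put $\iota_y=D_{y,j}$. Let $\mathfrak k\subset\mathfrak v_c$ be the subalgebra generated by the $\iota_y$.

By (1), generators of different colours commute. If $u,u'$ contain only letters of colour $j$, then $[D_{u,j},D_{u',j}]=D_{[u,u'],j}$. So $\mathfrak k$ is the direct sum of the free Lie algebras on the individual colours, and
$$\mathfrak k(p)=-\sum_j\log(1-p_j)<\infty .$$

For $c=2$ we have $D_{x,1}=-D_{x,2}$ in $\mathfrak t$, so $\mathfrak v_2=\mathfrak k$. Therefore $e^{-\mathfrak v_2(p)}=p_1p_2$ and $K_2=\frac12$.

### Three cycles

To prove $K_3>0$, it suffices to show that $\mathfrak v_3(p)<\infty$ on $\Delta_3$. Read colours modulo $3$. For a letter $x$ of colour $j$, put $\theta_x=D_{x,j+1}$. Let $\mathfrak f$ be the image of the homomorphism $\theta:L\to\mathfrak t$ defined by $x\mapsto\theta_x$.

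Since $\sum_jD_{x,j}=0$ in $\mathfrak t$, the subalgebras $\mathfrak f$ and $\mathfrak k$ generate $\mathfrak v_3$. By (1), $[\iota_y,\theta_x]$ equals $-[\theta_y,\theta_x]$ if $x$ and $y$ have the same colour, and is zero otherwise. So $\mathfrak v_3=\mathfrak f+\mathfrak k$, and we must show that $\mathfrak f(p)<\infty$.

The McCool group $P\Sigma_3$ is the group of automorphisms of the free group on $x_1,x_2,x_3$ generated by the $\chi_{ij}$, $i\ne j$. Here $\chi_{ij}$ conjugates $x_j$ by $x_i$ and fixes the other generators. Let $\operatorname{gr}P\Sigma_3$ be the Lie ring of its lower central series, and let $L_3$ be the free Lie algebra on $x_1,x_2,x_3$. The Johnson homomorphism
$$\operatorname{gr}P\Sigma_3\otimes\mathbb C\longrightarrow\operatorname{Der}L_3$$
is the Lie homomorphism sending the class of $\chi_{ij}$ to the derivation $x_j\mapsto[x_i,x_j]$ that kills the other generators. It is injective in degree one.

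**Theorem (Darné–Enomoto–Satoh [DES]).** This homomorphism is not injective.

Regard $x_j$ as a letter of colour $j$. The Lie algebra $\operatorname{gr}P\Sigma_3\otimes\mathbb C$ is generated by the classes of $\chi_{12},\chi_{23},\chi_{31}$ and the classes $I_1,I_2,I_3$ of the inner automorphisms by $x_1,x_2,x_3$. The subalgebra generated by the $I_j$ is an ideal. Indeed, the commutator of $\varphi\in P\Sigma_3$ with conjugation by $x_j$ is conjugation by $\varphi(x_j)x_j^{-1}$, which lies in the commutator subgroup.

A nonzero homogeneous element of the kernel therefore has the form
$$\omega(\chi_{12},\chi_{23},\chi_{31})-u(I_1,I_2,I_3),$$
with $\omega,u\in L_3$ of some degree $d\ge2$. We have $\omega\ne0$, since $L_3$ has trivial centre.

The tuple $\ell$ of the derivation $\omega(\theta_{x_1},\theta_{x_2},\theta_{x_3})$ satisfies $[\ell_j-u,x_j]=0$. The centralizer of $x_j$ in $L_3$ is $\mathbb Cx_j$, so $\ell_j=u$ for all $j$. Thus $\omega\in\ker\theta$.

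Formula (1) commutes with colour-preserving linear substitutions of letters, so $\ker\theta$ is stable under them. By polarization, $\ker\theta$ contains a nonzero multilinear element of degree $d$.

Let $\sigma_k$ be the degree-$k$ part of the sum $U\mathfrak f(p)$. The algebra $U\mathfrak f$ is a graded quotient of $T$, and $|p|=1$. Hence $\sigma_k\le1$ and $\sigma_{k+l}\le\sigma_k\sigma_l$. The multilinear relation just found gives $\sigma_d<1$. So $\sum_k\sigma_k$ converges, and $\mathfrak f(p)<\infty$. This completes the proof of Theorem B. ∎

## 6. Lie algebra weight systems

Let $S$ be a set of $k\ge1$ letters, and let $b\in S$. The brackets $[b_1,[b_2,\dots,[b_{k-1},b]]]$, over all orderings of $S\setminus\{b\}$, form a basis of $L[S]$. Let $\partial_b$ be the linear map sending such a bracket to the word $b_1\cdots b_{k-1}$. For $\ell\in L[S]^c$, define
$$\operatorname{div}\ell=\sum_{j=1}^c\ \sum_{b\in S\text{ of colour }j}(\partial_b\ell_j)\,b\ \in C[S].$$

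Fix $\mathfrak g$, $\tau$ and a set $B$ of type $\lambda$. Let $\tau_B\in\mathfrak g^{\otimes B}$ be the product of the tensors $\tau_{\lambda_j}$, placed on the sets $B_j$ in the cyclic orders given by $\gamma$.

Regard letters as variables in $\mathfrak g$. An ordering $w$ of $B$ is then a multilinear map to $U\mathfrak g$. Its value $\langle w,\tau_B\rangle$ equals $w_{\mathfrak g,\tau}(\alpha)$, where $\alpha$ is the permutation from the proof of Lemma 1. A cyclic word defines the scalar multilinear function
$$\operatorname{wh}(b_1\cdots b_k)=\operatorname{tr}(\operatorname{ad}b_1\cdots\operatorname{ad}b_k).$$

**Lemma 8.** For $\varnothing\ne S\subset B$, $\ell\in L[S]^c$ and $w\in T[B\setminus S]$,
$$\langle D_\ell w,\tau_B\rangle=\langle\operatorname{wh}(\operatorname{div}\ell)\,w,\tau_B\rangle .$$

*Proof.* By linearity we may assume $D_\ell=D_{u,j}$. Let $(e_\mu)$ be a basis of $\mathfrak g$, with dual basis $(e^\mu)$. Apply $\operatorname{ad}e_\mu$ to the factor $b$ of $\tau_B$ and sum over $b\in B_j$. The result is zero, because $\tau_{\lambda_j}$ is invariant. Evaluate the multilinear map $e^\mu(u)\,w$ on this sum, and then sum over $\mu$.

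A term with $b\notin S$ replaces $b$ in $w$ by $\sum_\mu e^\mu(u)[e_\mu,b]=[u,b]$. Together these terms give $D_{u,j}w$.

A term with $b\in S$ multiplies $w$ by
$$\sum_\mu e^\mu\bigl(\operatorname{ad}(\partial_bu)[e_\mu,b]\bigr)=-\operatorname{wh}\bigl((\partial_bu)\,b\bigr),$$
where $\operatorname{ad}$ is extended multiplicatively to words. Together these terms give $-\operatorname{wh}(\operatorname{div}\ell)\,w$. ∎

**Proof of Theorem A.** Take $D_\ell=D_{x,j}$ with $x$ a letter. Then $\operatorname{wh}(\operatorname{div}\ell)$ is either $0$ or $\operatorname{tr}\operatorname{ad}x$, which vanishes by unimodularity. So $\langle D_{x,j}w,\tau_B\rangle=0$. These are all the generalized Vassiliev relations. ∎

In particular, $\langle\,\cdot\,,\tau_B\rangle$ factors through $C[B]$ when $\mathfrak g$ is unimodular.

**Proof of Theorem C.** *Upper bound for metrized Lie algebras.* If $\mathfrak g$ is metrized, every operator $\operatorname{ad}b$ is skew-adjoint. Hence $\operatorname{wh}$ vanishes on the subspace $R[S]\subset C[S]$ spanned by the elements
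$$b_1\cdots b_k-(-1)^kb_k\cdots b_1 .$$
For $k\ge3$, reversal fixes no cyclic order, so $R[S]$ has codimension $(k-1)!/2$.

Let $c\ge2$. For each $S$ with $k\ge3$, consider the tuples $\ell=(u,0,\dots,0)$ with $u\in L[S]$ and $\operatorname{div}\ell\in R[S]$. They form a space of dimension at least $(k-1)!/2$, which embeds in $\mathfrak t[S]$. Let $\mathfrak a$ be the symmetric subalgebra generated by all these spaces. It does not depend on $\mathfrak g$ or $\tau$. For $|p|=1$,
$$\mathfrak a(p)\ge\sum_{k\ge3}\frac1{2k}=\infty .$$

By Lemma 8, the restriction of any element of $\mathcal L_m$ to cycle type $\lambda$ is a $Z_0$-invariant functional on $C_{\mathfrak a}[B]$. Let $d_\lambda$ be the dimension of the space of these restrictions. Theorem A gives $d_\lambda\le\dim\mathcal H_\lambda$.

By Theorem 2 and (7), Proposition 7(a) applies with $\phi=0$ for every $c\ge2$. Together with Proposition 7(b), this gives
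$$\dim\mathcal L_m\le\sum_{\lambda\vdash m}d_\lambda\le\dim\mathcal H_{(m)}+o(a_m)=(1+o(1))a_m .$$

*Upper bound for unimodular Lie algebras.* For $c\ge3$, use instead the tuples $\ell\in L[S]^c$ with $\ell_c=0$ and $\operatorname{div}\ell=0$. They form a space of dimension at least $(c-2)(k-1)!$, which embeds in $\mathfrak t[S]$. Again $\mathfrak a(p)=\infty$. The same argument shows that cycle types with at least three parts contribute $o(a_m)$. Hence
$$\dim\mathcal L_m^{\rm uni}\le(K_1+K_2+o(1))a_m=(\tfrac32+o(1))a_m .$$

*Lower bound.* Take $\lambda=(m)$ and $\mathfrak g=\mathfrak{gl}(m)$. Using the trace in the standard representation, define
$$\mathfrak g^{\otimes B}\longrightarrow C[B]^*,\qquad t\longmapsto\bigl(w\mapsto\operatorname{tr}\langle w,t\rangle\bigr).$$
This map is onto: placing $E_{12},E_{23},\dots,E_{m1}$ on $b_1,\dots,b_m$ gives the indicator function of the cyclic word $b_1\cdots b_m$.

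The map is $\mathfrak g$-invariant and $Z$-equivariant. By complete reducibility, it takes the tensors invariant under both $\mathfrak g$ and $Z$ onto $(C[B]^*)^Z=\mathcal H_{(m)}^*$. Use such a tensor as $\tau_m$, and put $\tau_k=0$ for $k\ne m$. This shows that $\mathcal L_m\supset\mathcal H_{(m)}^*$, so $\dim\mathcal L_m\ge a_m$.

The statements about proportions now follow from Theorem B. ∎

**Remark.** Lemma 8 and the reversal identity for $\operatorname{wh}$ use only invariance, permutations of tensor factors and contractions. With the Koszul sign rule and the supertrace, they hold for finite-dimensional Lie superalgebras with an even metric and even tensors $\tau_k$. So the asymptotic formula for $\dim\mathcal L_m$ is unchanged if these are included.

I have not found a closed form for $K$, nor decided whether $K_c>0$ for $c\ge4$.
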